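\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Os}{\Omega^{\mathrm{Spin}}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Non-orientable surfaces with twist-spun summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P$ be an unknotted projective plane in $S^4$, and let $\tau^k(K)$ be the $k$-twist spin of a knot $K$. The group of $P\#\tau^k(K)$ depends only on $K$ and the parity of $k$. We show that for even $k$ the surfaces $P\#\tau^k(K)$ and $P\#\tau^{k+2}(K)$ are topologically inequivalent, except possibly when $K$ is a connected sum of $2$-bridge knots. This answers a question of Miyazawa. The obstruction is a spin bordism class, which for most knots determines $\pm k$ modulo $8$. It applies to every unknotted non-orientable surface in place of $P$, and classifies the resulting surfaces up to stabilization.
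\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the surfaces $P\#\tau^k(K)$ in $S^4$, where $P$ is a standard projective plane and $\tau^k(K)$ is Zeeman's $k$-twist spin~\cite{zeeman} of a classical knot $K$. The meridian of such a surface has order two, and so its group depends only on $K$ and the parity of $k$. A well-known problem, recorded by Bae, Carter, Choi and Kim~\cite[Section 4.4]{bcck} and by Kamada~\cite[Epilogue]{kamada}, asks whether the same is true of the surface itself. For odd $k$ the group is $\Z/2$. The surface is then topologically unknotted~\cite{cop}, and the smooth question is Melvin's Problem 4.58 in~\cite{kirby}. For even $k$ there was some evidence for a positive answer. Replacing $k$ by $k+2$ does not change the double branched cover~\cite{hkm}, and work of Satoh and Longo~\cite{longo} shows that for $2$-bridge knots it does not change the surface once a trivial handle has been added. However, Miyazawa~\cite{miyazawa} proved with real Seiberg--Witten theory that if $K$ is the $(-2,3,7)$ pretzel knot, then even twists that differ modulo $4$ give smoothly inequivalent surfaces. He left open whether these surfaces are topologically isotopic.

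We show that they are not, and that the pretzel knot is typical. If $K$ is not a connected sum of $2$-bridge knots and $k$ is even, then $P\#\tau^k(K)$ and $P\#\tau^{k+2}(K)$ are topologically inequivalent (Corollary~\ref{answer}). More precisely, we attach to each knot a number $N(K)\in\{2,4,8\}$, and prove that for even $k$ the topological type of the surface determines $\pm k$ modulo $N(K)$ (Theorem~\ref{topological}). This number is $2$ exactly for sums of $2$-bridge knots, and it is $8$ whenever the double branched cover of some prime summand has infinite fundamental group. The distinction between twists that agree modulo $4$ is new in the smooth category as well. These results hold with $P$ replaced by any unknotted non-orientable surface, and they survive connected sums of $S^4$ with copies of $S^2\times S^2$. After such sums there is a converse, which gives a complete stable classification for all $K$ and $k$ (Theorem~\ref{classification}). We do not decide whether the converse holds without stabilization. In particular, Melvin's problem and the case of $2$-bridge knots summed with $P$ remain open.

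The obstruction is the spin bordism class of the exterior over its fundamental group, taken relative to the peripheral subgroup. Classes of this kind, and their study by the Atiyah--Hirzebruch spectral sequence, come from the stable classification of $4$-manifolds due to Kreck and Teichner~\cite{kreck,teichner}. Products of a circle with a lens space play a similar role in Weinberger's work~\cite{weinberger}. Here we find that each pair of twists adds a copy of $\RP^3\times S^1$, with the two factors carrying the meridian and longitude of $K$. The order of this class is then determined using the geometry of the double branched cover of $K$.

\section{Twist-spun summands}\label{spunsec}
All surfaces are closed, connected and smoothly embedded, and $E(\,\cdot\,)$ denotes the exterior of a knot or surface. Two surfaces in an oriented $4$-manifold are \emph{topologically} (or \emph{smoothly}) \emph{equivalent} if an orientation-preserving homeomorphism (or diffeomorphism) takes one to the other. Isotopic surfaces are equivalent. Two surfaces in $S^4$ are \emph{stably equivalent}, in either category, if they become equivalent in $S^4\#n(S^2\times S^2)$ for some $n\ge0$, the sums being made away from the surfaces. Throughout, $F$ is an unknotted non-orientable surface, that is, a connected sum of standard projective planes with normal Euler numbers of either sign. Thus $\pi_1(E(F))=\Z/2$.

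Let $K\subset S^3$ be a knot with meridian $\mu$ and preferred longitude $\lambda$. Removing an unknotted ball pair from $(S^3,K)$ leaves a knotted arc $(B^3,K_+)$ whose exterior is a copy of $E(K)$. The torus $\partial E(K)$ is the union of two meridional annuli, $A\subset\partial B^3$ and $A'$ surrounding $K_+$. Let $\tau$ be the Dehn twist in the direction of $\mu$ along a torus parallel to $\partial E(K)$, extended over $B^3$ by the identity. The $k$-twist spin is
\[
(S^4,\tau^k(K))=S^1\times_{\tau^k}(B^3,K_+)\ \cup\ D^2\times(\partial B^3,\partial K_+).
\]
For a $2$-knot $S$, write $M(S)=E(S)\cup(S^1\times B^3)$ for the result of surgery on $S$. On $E(K)$, the map $\tau$ is isotopic to the identity by an isotopy that turns the boundary once around $\mu$. Hence $E(\tau^k(K))=(S^1\times E(K))\cup(D^2\times A)$, and adding $S^1\times B^3=D^2\times A'$ gives
\begin{equation}\label{Mk}
M(\tau^k(K))=(S^1\times E(K))\cup(D^2\times T^2).
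\end{equation}
If $\theta$ denotes the first circle factor, then with a suitable choice of its orientation $\partial D^2$ is attached along $\theta+k\mu$. The factors of $T^2$ are attached along $\mu$ and $\lambda$.

We describe connected sums as follows. Let $\gamma$ be a meridian of $F$ in the interior of $E(F)$, and let $E^\circ(F)$ be the complement in $E(F)$ of an open tubular neighborhood of $\gamma$. The complement of that neighborhood in $S^4$ is a copy of $D^2\times S^2$, in which $F$ is the connected sum of the core sphere with an unknotted surface. Identifying this copy with a neighborhood of $S$ yields the pair $(S^4,F\#S)$. In particular,
\begin{equation}\label{sum}
E(F\#S)=E^\circ(F)\cup_{S^1\times S^2}E(S),
\end{equation}
and the tubular neighborhood of $F\#S$ is identified with that of $F$.

\subsection{The knot group}
Write
\[
\pi(K)=\pi_1(E(K))/\la\la\mu^2\ra\ra .
\]
This is the fundamental group of the orbifold $S^3$ with cone angle $\pi$ along $K$. Its abelianization is a map $a:\pi(K)\to\Z/2$, which we also regard as a mod $2$ cohomology class. The kernel of $a$ is $\Gamma=\pi_1(Y)$, where $Y$ is the double cover of $S^3$ branched along $K$. The longitude $\lambda$ lies in $\Gamma$, commutes with $\mu$, and represents the branch curve in $Y$.

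\begin{lemma}\label{group}
For any $2$-knot $S$, the group of $F\#S$ is obtained from that of $S$ by killing the square of a meridian $\mu$, and the image of $\pi_1(\partial E(F\#S))$ is the subgroup $\la\mu\ra$ of order two. For $S=\tau^k(K)$, the group is $\Z/2$ if $k$ is odd, and $\pi(K)$ if $k$ is even.
\end{lemma}
\begin{proof}
Since $\gamma$ has codimension $3$, we have $\pi_1(E^\circ(F))=\Z/2$. The first assertion follows from~\eqref{sum} and van Kampen's theorem. By~\eqref{Mk}, the group of $\tau^k(K)$ is $(\la\theta\ra\times\pi_1(E(K)))/\la\la\theta\mu^k\ra\ra$. Once $\mu^2=1$, the relation kills $\theta$ if $k$ is even, and makes $\mu$ central if $k$ is odd.
\end{proof}

\subsection{The longitude in $\pi(K)$}
Suppose that $K$ is prime or trivial. Then $Y$ is irreducible~\cite{kim-tollefson}, so it is aspherical when $\Gamma$ is infinite; in this case we call $K$ \emph{aspherical}. When $\Gamma$ is finite, geometrization~\cite{blp,dl} shows that $\pi(K)$ is a subgroup of
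\[
SO(4)=(SU(2)\times SU(2))/\pm(1,1),
\]
with $\Gamma$ acting freely on $S^3$ and $\mu$ fixing a great circle. The group $H_1(Y)$ has odd order. The classification of spherical space forms~\cite[Section 4]{scott} then leaves three possibilities, up to conjugation in $O(4)$.
\begin{enumerate}
\item $\Gamma$ is cyclic. By~\cite{hr}, this happens exactly when $K$ is a $2$-bridge knot. We count the unknot as $2$-bridge.
\item $\Gamma\cong(Q_8\rtimes\Z/3^i)\times\Z/m$ with $i\ge1$ and $(m,6)=1$. We call $K$ \emph{tetrahedral}; the $(3,4)$ torus knot is an example.
\item $\Gamma=I^*\times\Z/m$ with $(m,30)=1$, where the binary icosahedral group $I^*$ lies in the first $SU(2)$ and $\Z/m$ in the second. We call $K$ \emph{icosahedral}; the $(3,5)$ torus knot is an example.
\end{enumerate}

\begin{lemma}\label{longitude}
If $K$ is $2$-bridge, then $\lambda=1$ in $\pi(K)$. If $K$ is tetrahedral, then $\lambda^2$ has odd order, and there is a homomorphism $\pi(K)\to GL_2(\F_3)$ taking $\mu$ to $\mathrm{diag}(-1,1)$ and $\lambda$ to $-I$. If $K$ is icosahedral, then there is a homomorphism $\rho:\pi(K)\to A_5\subset SO(3)$ such that $\rho(\lambda)=\rho(\mu)$ has order two and $w_2(\rho)=a^2$.
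\end{lemma}
\begin{proof}
If $\Gamma$ is cyclic, then $\mu$ acts on it by inversion, because $\pi(K)$ has abelianization $\Z/2$. Since $\lambda$ commutes with $\mu$ and has odd order, it is trivial.

In the other cases, the fixed circle of $\mu$ covers the branch curve in $Y$, so its stabilizer in $\Gamma$ is generated by $\lambda$. Any element commuting with $\mu$ preserves that circle. Therefore
\begin{equation}\label{centralizer}
\la\lambda\ra\ \text{is the centralizer of $\mu$ in $\Gamma$.}
\end{equation}

Let $K$ be tetrahedral, and let $O$ be the odd part of the center of $\Gamma$. Then $O$ is normal in $\pi(K)$, and $\Gamma/O\cong Q_8\rtimes\Z/3\cong SL_2(\F_3)$. The involution $\mu$ inverts the abelianization $\Z/3$ of this group, and so acts by an outer automorphism. The outer involutions in $\mathrm{Aut}(SL_2(\F_3))\cong S_4$ are the transpositions, which are all conjugate. Hence $\pi(K)/O\cong GL_2(\F_3)$ with $\mu$ going to $\mathrm{diag}(-1,1)$. The centralizer of this matrix in $SL_2(\F_3)$ is $\{\pm I\}$. By~\eqref{centralizer}, the central involution of $\Gamma$ is a power of $\lambda$, so $\lambda$ goes to $-I$. It follows that $\lambda^2\in O$.

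Let $K$ be icosahedral, and let $\rho,\rho':\pi(K)\to SO(3)$ be the projections to the two factors. The image of $\rho$ is $A_5$, since this is a maximal finite subgroup of $SO(3)$. As $\mu$ is an involution with a fixed circle, $\mu=[p,q]$ with $p^2=q^2=-1$, and necessarily $p\in I^*$. The element $[p,1]\in\Gamma$ commutes with $\mu$, so it is a power of $\lambda$. Thus $\rho(\mu)$ is a power of $\rho(\lambda)$. An involution in $A_5$ has centralizer $\Z/2\times\Z/2$, so $\rho(\lambda)=\rho(\mu)$.

The image of $\rho'$ is $\Z/m\rtimes\Z/2$ with $m$ odd, and its mod $2$ cohomology is that of $\Z/2$. An involution in $SO(3)$ has eigenvalues $1,-1,-1$, so $w_2(\rho')=a^2$. Finally $w_2(\rho)=w_2(\rho')$, because the pair $(\rho,\rho')$ lifts to $SO(4)$.
\end{proof}

\section{A spin bordism invariant}\label{bordismsec}
Let $\Sigma$ be a surface in $X=S^4\#n(S^2\times S^2)$. Choose a base point in $\partial E(\Sigma)$, write $G=\pi_1(E(\Sigma))$, and let $H\subset G$ be the image of $\pi_1(\partial E(\Sigma))$. There is a classifying map of pairs $(E(\Sigma),\partial E(\Sigma))\to(BG,BH)$, well defined up to homotopy. Give $E(\Sigma)$ the restriction of the unique spin structure on $X$. We obtain a class
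\[
b(\Sigma)\in\Os_4(BG,BH).
\]

\begin{proposition}\label{invariance}
If two surfaces in $S^4$ are stably topologically equivalent, then there is an isomorphism $(G,H)\to(G',H')$ of their pairs of groups that carries $b(\Sigma)$ to $b(\Sigma')$.
\end{proposition}
\begin{proof}
Adding a copy of $S^2\times S^2$ changes neither the groups nor the class $b$. By uniqueness of normal bundles~\cite[Section 9.3]{fq}, an equivalence may be assumed to take $E(\Sigma)$ to $E(\Sigma')$. It preserves the spin structure of $X$, so the two classes correspond in topological spin bordism. For a pair of connected spaces, the column $p=0$ of the Atiyah--Hirzebruch spectral sequence vanishes. Thus the relative group in degree $4$ is computed from coefficient groups of degree at most $3$. The smooth and topological coefficients agree in that range, and hence so do the two relative groups.
\end{proof}

We will use the following standard facts~\cite{kt}:
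\begin{equation}\label{facts}
\Os_3(\RP^\infty)\cong\Omega_2^{\mathrm{Pin}^-}\cong\Z/8,\qquad
\Os_4(\RP^\infty)\cong\Os_4\cong\Z .
\end{equation}
The first group is generated by $\RP^3$ with either spin structure, and the second is detected by the signature. For the surfaces of Lemma~\ref{group}, $H=\la\mu\ra$ is a retract of $G$. This gives a splitting
\begin{equation}\label{split}
\Os_4(BG)\cong\Os_4(BH)\oplus\Os_4(BG,BH).
\end{equation}

\subsection{The effect of twisting}
If $c\in\pi(K)$ commutes with $\mu$, the pair $(\mu,c)$ determines a map $j_c:\RP^\infty\times S^1\to B\pi(K)$. Set
\[
\xi(c)=(j_c)_*[\RP^3\times S^1]\in\Os_4(B\pi(K)),
\]
where $S^1$ has its bounding spin structure. The orientation and spin structure of $\RP^3$ do not depend on $K$ or $c$, and are fixed in the proof of Proposition~\ref{twist}. Multiplying $\RP^3$ by a disk shows that $\xi(1)=0$. Multiplying it by a pair of pants shows that $\xi$ is a homomorphism on the centralizer of $\mu$. We write
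\[
j=j_\lambda\qquad\text{and}\qquad\xi_K=\xi(\lambda).
\]
Since $a(\lambda)=0$, the class $\xi_K$ lies in the second summand of~\eqref{split}. We may therefore regard it as an absolute or a relative class without changing its order.

\begin{proposition}\label{twist}
For any $2$-knot $S$, the class $b(F\#S)$ is the image of the closed manifold $M(S)$, with the spin structure extending that of $E(S)\subset S^4$. If $k$ is even, then
\[
b(F\#\tau^k(K))=\frac k2\,\xi_K .
\]
\end{proposition}
\begin{proof}
In relative bordism, a codimension-$0$ piece that maps into $BH$ may be removed or added. In~\eqref{sum} we can choose the classifying map to take $E^\circ(F)$ into $BH$. Removing this piece and adding $S^1\times B^3$ proves the first assertion.

Now let $S=\tau^k(K)$ with $k$ even, and consider the torus $T^3=S^1\times\partial E(K)$ in~\eqref{Mk}. A spin structure on $T^3$ differs from the translation-invariant one by a homomorphism $s:H_1(T^3)\to\Z/2$. It extends over the copy of $D^2\times T^2$ attached along a primitive class $c$ exactly when $s(c)=1$. For our spin structure, $s(\theta+k\mu)=1$ by~\eqref{Mk}, so that $s(\theta)=1$. Also $s(\mu)=1$, because the structure extends over the normal disks of $S$. Finally $s(\lambda)=1$, as this holds for both spin structures on $E(K)$. In particular, $s$ is independent of $k$.

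Since $s(\theta)=1$, the spin structure on $S^1\times E(K)$ extends over $D^2\times E(K)$. So does the map to $B\pi(K)$, because $\theta$ is trivial in $\pi(K)$. Attaching $D^2\times E(K)$ to $M(S)\times I$ gives a spin bordism over $B\pi(K)$ from $M(S)$ to
\[
(D^2\times\partial E(K))\cup(D^2\times T^2)=L_k\times S^1 .
\]
The last circle is $\lambda$, with its bounding spin structure. To describe $L_k$, let $T$ be the torus with coordinates $\theta,\mu$, and for even $i$ let $V_i$ be the solid torus with boundary $T$ in which $\theta+i\mu$ bounds a disk. Then $L_k=V_0\cup-V_k$, which is a lens space, or $S^1\times S^2$ if $k=0$.

The torus $T$ has the spin structure given by $s$, and the map to $\RP^\infty$ that kills $\theta$ and takes $\mu$ to the generator. Both extend uniquely over each $V_i$, and the map on $L_k\times S^1$ is the resulting map to $\RP^\infty\times S^1$ followed by $j$. In $\Os_3(\RP^\infty)$ we have
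\[
[V_0\cup-V_{k+2}]=[V_0\cup-V_k]+[V_k\cup-V_{k+2}].
\]
The diffeomorphism of $T$ given by $\theta\mapsto\theta+k\mu$, $\mu\mapsto\mu$ preserves the spin structure and the map to $\RP^\infty$, since $k$ is even. It takes the pair $(V_0,V_2)$ to $(V_k,V_{k+2})$. Hence $[L_{k+2}]=[L_k]+[L_2]$, and so $[L_k]=\frac k2[L_2]$. The manifold $L_2$ is $\RP^3$ with its standard map to $\RP^\infty$. We use its orientation and spin structure in the definition of $\xi$, and the result follows.
\end{proof}

\subsection{The order of $\xi_K$}
Cohomology has $\F_2$ coefficients in this subsection. Write
\[
H^*(\RP^\infty\times S^1)=\F_2[x,t]/(t^2),
\]
with $x$ and $t$ the degree-one generators from the two factors.

\begin{lemma}\label{detect}
For every knot, $4\xi_K=0$. Moreover:
\begin{enumerate}
\item If $z\in H^4(\pi(K))$ and $x^3t$ has non-zero coefficient in $j^*z$, then $\xi_K\neq0$.
\item If $y\in H^3(\pi(K))$ satisfies $j^*y=x^2t$, and $\Sq^2y$ is in the image of $\Sq^1$, then $2\xi_K\ne0$.
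\end{enumerate}
\end{lemma}
\begin{proof}
The Atiyah--Hirzebruch spectral sequence for $\Os_3(\RP^\infty)$ has three non-zero terms in total degree $3$. They are copies of $\Z/2$, in positions $(3,0)$, $(2,1)$ and $(1,2)$. By~\eqref{facts} they all survive, and they detect $[\RP^3]$, $2[\RP^3]$ and $4[\RP^3]$ respectively. Thus $2[\RP^3]$ is detected by $[\RP^2]\in H_2(\RP^\infty;\Os_1)$, and $4[\RP^3]=[T^2_*\times\RP^1]$. Here $T^2_*$ generates $\Os_2$ and maps to a point, and $\RP^1$ has its bounding spin structure.

The restriction of $j$ to $\RP^1\times S^1$ is the natural map $\partial E(K)\to B\pi(K)$. This map extends over $E(K)$, and so does the spin structure in which $\mu$ and $\lambda$ are both bounding. Therefore $4\xi_K$ is represented by the boundary of $T^2_*\times E(K)$, and is zero.

In (1), the class $z$ evaluates non-trivially on $\RP^3\times S^1$, so $\xi_K\ne0$.

For (2), multiplying by $S^1$ shows that $2\xi_K$ has filtration at most $3$ in the spectral sequence for $\Os_4(B\pi(K))$. Its image in $E^\infty_{3,1}$ is represented by $j_*[\RP^2\times S^1]\in H_3(\pi(K);\Z/2)$. The only differential into this position is
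\[
d_2:H_5(\pi(K);\Z)\to H_3(\pi(K);\Z/2),
\]
which is reduction mod $2$ followed by the dual of $\Sq^2$; see~\cite{teichner}. Classes in the image of $\Sq^1$ vanish on reductions of integral homology classes, so $y$ vanishes on the image of $d_2$. Since $y$ is non-zero on $j_*[\RP^2\times S^1]$, the image of $2\xi_K$ in $E^\infty_{3,1}$ is non-zero.
\end{proof}

For a prime or trivial knot, define
\[
N(K)=\begin{cases}
2&\text{if $K$ is $2$-bridge,}\\
4&\text{if $K$ is tetrahedral,}\\
8&\text{if $K$ is icosahedral or aspherical.}
\end{cases}
\]
For a composite knot, let $N(K)$ be the largest value of $N$ on a prime summand.

\begin{theorem}\label{order}
For every knot $K$, the class $\xi_K$ has order $N(K)/2$.
\end{theorem}
\begin{proof}
We treat the four types of prime knot in turn, and then connected sums. If $K$ is $2$-bridge, then $\xi_K=\xi(1)=0$ by Lemma~\ref{longitude}.

Suppose that $K$ is aspherical. Then the Borel construction $Y\times_{\Z/2}S^\infty$ for the covering involution is a model for $B\pi(K)$. Splitting $Y$ into a neighborhood of the branch curve and its complement gives
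\[
B\pi(K)\simeq E(K)\cup_{\RP^1\times S^1}(\RP^\infty\times S^1),
\]
in which $j$ is the inclusion of the second piece. By excision, $H^*(B\pi(K),E(K))$ is the ideal generated by $x^2$ in $\F_2[x,t]/(t^2)$. In this ideal we have
\[
\Sq^2(x^2t)=x^4t=\Sq^1(x^3t).
\]
The image of $x^2t$ in $H^3(\pi(K))$ therefore satisfies the hypotheses of Lemma~\ref{detect}(2), and $\xi_K$ has order $4$.

Suppose that $K$ is icosahedral. Restriction to a Sylow $2$-subgroup identifies $H^*(A_5)$ with the invariants of the action of $\Z/3$ on $\F_2[x_1,x_2]$; see~\cite{am}. These include
\[
u=x_1^2+x_1x_2+x_2^2,\qquad v=x_1^2x_2+x_1x_2^2,\qquad w=x_1^3+x_1^2x_2+x_2^3,
\]
where $u$ is $w_2$ of the inclusion $A_5\subset SO(3)$. Direct calculation gives
\[
\Sq^1u=v,\qquad \Sq^1w=u^2,\qquad \Sq^2w=uw+uv,
\]
and shows that $w$ restricts to the cube of the generator on each subgroup of order two. Pull these classes back by the homomorphism $\rho$ of Lemma~\ref{longitude}, keeping their names. Then $u=a^2$, and so $v=0$. For $y=w+a^3$ we find
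\[
\Sq^2y=a^2w+a^5=\Sq^1(aw).
\]
Now $j^*a=x$. Since $\rho(\lambda)=\rho(\mu)$, we also have $j^*w=(x+t)^3=x^3+x^2t$. Hence $j^*y=x^2t$, and again $\xi_K$ has order $4$.

Suppose that $K$ is tetrahedral. The class $2\xi_K=\xi(\lambda^2)$ has odd order by Lemma~\ref{longitude}, and so it vanishes by Lemma~\ref{detect}. Let $x_1,x_2$ be the degree-one classes on the diagonal subgroup of $GL_2(\F_3)$ given by the two diagonal entries. By Quillen's calculation~\cite{quillen}, there are classes in $H^1(GL_2(\F_3))$ and $H^3(GL_2(\F_3))$ that restrict to $x_1+x_2$ and $x_1^2x_2+x_1x_2^2$. Let $z$ be the pullback of their product to $\pi(K)$. The images of $\mu$ and $\lambda$ are $\mathrm{diag}(-1,1)$ and $-I$, so $x_1$ and $x_2$ pull back to $x+t$ and $t$ on $\RP^\infty\times S^1$. Therefore
\[
j^*z=x\cdot(x+t)\,t\,x=x^3t .
\]
By Lemma~\ref{detect}(1), $\xi_K$ has order $2$.

Finally, let $K=K_1\#\cdots\#K_r$ with each $K_i$ prime. The group $\pi(K)$ is the free product of the $\pi(K_i)$ amalgamated along $\la\mu\ra$, and $\lambda$ is the product of the longitudes $\lambda_i$. So $\xi_K$ is the sum of the images of the $\xi_{K_i}$. Abelianizing all the other factors gives a retraction $\pi(K)\to\pi(K_i)$ that fixes $\mu$ and takes $\lambda$ to $\lambda_i$. It takes $\xi_K$ to $\xi_{K_i}$. All the orders divide $4$, so the order of $\xi_K$ is the largest order of a $\xi_{K_i}$.
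\end{proof}

\section{Topological classification}\label{topsec}
The order of $b(\Sigma)$ does not depend on an identification of the knot group. This gives the main obstruction.

\begin{theorem}\label{topological}
Let $F\subset S^4$ be an unknotted non-orientable surface, let $K$ be a knot, and let $k,k'$ be even. If $F\#\tau^k(K)$ and $F\#\tau^{k'}(K)$ are topologically equivalent, or just stably topologically equivalent, then
\[
k\equiv\pm k'\pmod{N(K)}.
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{invariance} and~\ref{twist}, the classes $\frac k2\xi_K$ and $\frac{k'}2\xi_K$ have the same order. By Theorem~\ref{order}, they lie in a cyclic group of order $N(K)/2$, which divides $4$. Two elements of the same order in such a group agree up to sign.
\end{proof}

\begin{corollary}\label{answer}
If $K$ is not a connected sum of $2$-bridge knots and $k$ is even, then $F\#\tau^k(K)$ and $F\#\tau^{k+2}(K)$ are not topologically equivalent. In particular, they are neither topologically nor smoothly isotopic.
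\end{corollary}
\begin{proof}
Here $4$ divides $N(K)$, and exactly one of $k$ and $k+2$ is divisible by $4$.
\end{proof}

We note some particular cases.
\begin{enumerate}
\item The double branched cover of the $(-2,3,7)$ pretzel knot is the aspherical manifold $\Sigma(2,3,7)$, so $N(K)=8$. The pairs of projective planes distinguished smoothly in~\cite{miyazawa} by their even twisting numbers are therefore topologically inequivalent.
\item For any knot with $N(K)=8$, the twists $k=0,2,4$ give three topologically distinct projective planes $P\#\tau^k(K)$. They have the same group and normal Euler number, and by~\cite{hkm} their double branched covers are diffeomorphic.
\item Adding trivial handles or standard projective planes only changes $F$, and so does not remove the obstruction. Thus the theorem of Satoh and Longo~\cite{longo} on even twist spins of $2$-bridge knots extends to no other prime knot, however many trivial handles are allowed.
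\end{enumerate}

The same class obstructs replacing the twist spin by a ribbon knot.

\begin{corollary}\label{ribbon}
If $k$ is even and not divisible by $N(K)$, then $F\#\tau^k(K)$ is not topologically equivalent to $F\#R$ for any ribbon $2$-knot $R$.
\end{corollary}
\begin{proof}
The manifold $M(R)$ bounds the exterior of a ribbon $3$-disk in $B^5$. This exterior is spin and has the same fundamental group as $M(R)$. So $b(F\#R)=0$ by Proposition~\ref{twist}, whereas $\frac k2\xi_K\ne0$.
\end{proof}

\section{Stable smooth classification}\label{smoothsec}
For the converse we use Kreck's theorem~\cite[Theorem 2]{kreck}, in the following form. Let $E$ and $E'$ be compact connected smooth spin $4$-manifolds with the same Euler characteristic, equipped with maps to $BG$ that induce isomorphisms on $\pi_1$. Suppose that $f:\partial E\to\partial E'$ is a diffeomorphism respecting the spin structures and the maps. If $E\cup_f-E'$ represents zero in $\Os_4(BG)$, then for some $n$ the map $f$ extends to a diffeomorphism $E\#n(S^2\times S^2)\to E'\#n(S^2\times S^2)$.

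\begin{proposition}\label{converse}
Let $S$ and $S'$ be $2$-knots. Suppose that there is an isomorphism between the groups of $F\#S$ and $F\#S'$ that preserves the meridian $\mu$ and carries $b(F\#S)$ to $b(F\#S')$. Then the two surfaces are stably smoothly equivalent.
\end{proposition}
\begin{proof}
Use the isomorphism to identify both groups with a single group $G$, and let $H=\la\mu\ra$. By~\eqref{sum}, the exteriors $E$ and $E'$ both have boundary $\partial E(F)$, and they have the same Euler characteristic. The two spin structures agree on the boundary, since both extend over the tubular neighborhood of $F$ in the same way. The classifying maps may be chosen to agree there, with image in $BH$.

The class of $E\cup-E'$ in $\Os_4(BG)$ maps to $b(F\#S)-b(F\#S')=0$ in the relative group. By~\eqref{facts} and~\eqref{split}, it is then determined by its signature. That signature is zero by Novikov additivity, as $E$ and $E'$ lie in $S^4$. Kreck's theorem gives a stable diffeomorphism of the exteriors that is the identity on $\partial E(F)$. Extend it by the identity over the tubular neighborhood of $F$.
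\end{proof}

\begin{theorem}\label{classification}
Let $F\subset S^4$ be an unknotted non-orientable surface and $K$ a non-trivial knot. The surfaces $F\#\tau^k(K)$ and $F\#\tau^{k'}(K)$ are stably smoothly equivalent if and only if they are stably topologically equivalent. This happens exactly in the following cases:
\begin{enumerate}
\item $k$ and $k'$ are both odd;
\item $k$ and $k'$ are even, and $k\equiv k'\pmod{N(K)}$;
\item $k$ and $k'$ are even, $k\equiv-k'\pmod{N(K)}$, and some automorphism of $\pi(K)$ fixing $\mu$ takes $\xi_K$ to $-\xi_K$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), both groups are $G=H=\Z/2$, so the relative bordism group vanishes. In cases (2) and (3), Proposition~\ref{twist} and Theorem~\ref{order} show that the classes $b$ correspond, under the identity or the given automorphism. In each case Proposition~\ref{converse} provides a stable smooth equivalence.

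Conversely, suppose that the surfaces are stably topologically equivalent. Since $K$ is non-trivial, $\Gamma\neq1$, and so Lemma~\ref{group} shows that $k$ and $k'$ have the same parity. Assume that they are even and that (2) fails. By Theorem~\ref{topological}, we must have $N(K)=8$ and $\{k,k'\}\equiv\{2,6\}\pmod 8$. The automorphism given by Proposition~\ref{invariance} preserves $\la\mu\ra$ and takes $\xi_K$ to $-\xi_K$, which is (3).
\end{proof}

The last case reflects the symmetries of $K$. A homeomorphism of $(S^3,K)$ that reverses the orientation of $K$ induces an automorphism of $\pi(K)$ that fixes $\mu$ and inverts $\lambda$. It therefore takes $\xi_K$ to $-\xi_K$. So if $K$ is invertible or negative amphichiral, the even twists are stably classified by $\pm k$ modulo $N(K)$.

On the other hand, suppose that the orbifold with group $\pi(K)$ is hyperbolic, and that every symmetry of $K$ preserves the orientation of $K$. By Mostow rigidity, an automorphism fixing $\mu$ is induced by an isometry that preserves the oriented axis of $\mu$. It takes $\lambda$ to $\lambda$ or $\lambda\mu$. The class $\xi(\mu)$ is carried by $B\la\mu\ra$ and vanishes in the relative group, so $\xi_K$ is fixed. For such knots the even twists fall into exactly four stable classes, represented by $k=0,2,4,6$.

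\end{document}
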